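\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and Flexibility of the Action.]{Rigidity and Flexibility of the Action under Hamiltonian Homeomorphisms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D12, 53D40, 37J12}

\begin{abstract}
We prove that the action of an isolated intersection point of two Lagrangian surfaces in $\R^4$ is invariant under Hamiltonian homeomorphisms exactly when its intersection number is not zero, and that otherwise it can be given any value. Both behaviours occur in every higher dimension. We also extend the topological invariance of the asymptotic action and of the Calabi homomorphism from the disk to a class of maps in all dimensions, which contains the non-uniformly hyperbolic ones.
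\end{abstract}

\maketitle

\section{Introduction.}

Let $\phi$ be a compactly supported Hamiltonian diffeomorphism of $(\R^{2m},\omega_0)$ and let $\lambda$ be a primitive of $\omega_0$. The \textit{action} $a_\phi$ is the compactly supported primitive of $\phi^*\lambda-\lambda$. It determines the \textit{asymptotic action}, defined almost everywhere, and the \textit{Calabi invariant}:
\[
a_\phi^\infty:=\lim_{j\to\infty}\frac{a_{\phi^j}}{j},\qquad \mathcal{C}(\phi):=\int_{\R^{2m}}a_\phi\,\omega_0^m .
\]
For $m=1$, Bechara Senior \cite{Bec} showed that $a_\phi^\infty(x)$ is the integral over $y$ of the asymptotic winding number of $x$ and $y$. These winding numbers are topological invariants, by the work of Gambaudo and Ghys \cite{GG}. Hence neither $a^\infty_\phi$ nor $\mathcal{C}(\phi)$ changes under conjugation by a compactly supported area-preserving homeomorphism.

In higher dimensions points do not wind around each other. The role of area-preserving homeomorphisms is taken by \textit{Hamiltonian homeomorphisms}, by which we mean homeomorphisms that are uniform limits of Hamiltonian diffeomorphisms generated in a fixed ball. These maps can change the symplectic area enclosed by a smooth curve, see \cite{BO,BHS1}. So it is not clear how much of the action they remember, and this is the question we study.

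A fixed point is an intersection of two Lagrangians, the graph and the diagonal, and we begin with this setting. Write $\R^{2n}=T^*\R^n$ and $\lambda=p\,dq$. Let $\Lag$ be the set of images of the zero section under compactly supported Hamiltonian diffeomorphisms. On each $L\in\Lag$ the form $\lambda$ has a unique compactly supported primitive $F_L$. The \textit{action} of a point $x\in L_0\cap L_1$ is
\[
\A_{L_0,L_1}(x):=F_{L_1}(x)-F_{L_0}(x),
\]
and the set of these numbers is the \textit{spectrum} $\Spec(L_0,L_1)$. We say that the action of $x$ is \textit{$C^0$-rigid} if
\[
\A_{h(L_0),h(L_1)}(h(x))=\A_{L_0,L_1}(x)
\]
for every Hamiltonian homeomorphism $h$ such that $h(L_0)$ and $h(L_1)$ belong to $\Lag$.

Assume that $x$ is isolated in $L_0\cap L_1$. In suitable Darboux coordinates centered at $x$ we have $L_0=\{p=0\}$ and $L_1=\{p=df(q)\}$, where $f(0)=0$ and the origin is the only critical point of $f$. We call $x$ \textit{essential} if the local homology
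\[
H_*\big(\{f<0\}\cup\{0\},\{f<0\};\Z_2\big)
\]
is not zero. This holds whenever the intersection number at $x$ is not zero. We call $x$ \textit{removable} if one of the following conditions holds:
\begin{enumerate}[(A)]
\item the coordinates can be chosen so that $\partial f/\partial q_1>0$ away from the origin;
\item $n=2$ and the intersection number at $x$ is zero.
\end{enumerate}
For instance, the birth-death point $f=q_1^3+Q(q_2,\dots,q_n)$, with $Q$ a non-degenerate quadratic form, satisfies (A) once the vector field $\partial_{q_1}+\nabla Q$ is straightened. Our main result is the following.

\begin{thm}\label{main-thm}
Let $n\geq2$, let $L_0,L_1\in\Lag$ and let $x$ be an isolated point of $L_0\cap L_1$.
\begin{enumerate}[(i)]
\item If $x$ is essential, then its action is $C^0$-rigid.
\item If $x$ is removable, then for every $c\in\R$ and every neighborhood of $x$ there is a Hamiltonian homeomorphism $h$, supported in this neighborhood, with the following properties. It fixes $x$, is smooth away from $x$ and preserves $L_0$. The set $h(L_1)$ belongs to $\Lag$ and coincides with $L_1$ near $x$, and
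\[
\A_{L_0,h(L_1)}(x)=\A_{L_0,L_1}(x)+c .
\]
\end{enumerate}
\end{thm}

In particular, the spectrum of a pair of smooth Lagrangians is not invariant under Hamiltonian homeomorphisms in any dimension $2n\geq4$. In dimension four the two cases of the theorem cover all isolated points.

\begin{cor}\label{cor:four}
For $n=2$, the action of an isolated intersection point is $C^0$-rigid if and only if its intersection number is not zero.
\end{cor}

We now return to dynamics. A $j$-periodic orbit of $\phi$ is \textit{essential} if its points are isolated and essential intersections of the graph of $\phi^j$ with the diagonal. Equivalently, the orbit is isolated and its local Floer homology is not zero. A compact invariant set $K$ is \textit{stable} if every neighborhood of $K$ contains all forward iterates of some smaller neighborhood. Let $\mathcal{R}(\phi)$ be the weakly closed convex hull of the invariant probability measures that are carried by an essential periodic orbit or by a stable uniquely ergodic set.

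\begin{thm}\label{thm:dyn}
Let $\phi$ and $\psi$ be compactly supported Hamiltonian diffeomorphisms of $\R^{2m}$ such that $\psi=h\phi h^{-1}$ for a Hamiltonian homeomorphism $h$. Then
\begin{equation}\label{eq:dyn}
\int a_\psi\circ h\,d\mu=\int a_\phi\,d\mu
\end{equation}
for every $\mu\in\mathcal{R}(\phi)$. This includes every ergodic measure whose Lyapunov exponents are all different from zero.
\end{thm}

\begin{cor}\label{cor:calabi}
In the situation of Theorem \ref{thm:dyn}, assume that almost every point either has only non-zero Lyapunov exponents for $\phi$ or lies in a stable uniquely ergodic set of $\phi$. Then $a_\psi^\infty\circ h=a_\phi^\infty$ almost everywhere and $\mathcal{C}(\psi)=\mathcal{C}(\phi)$.
\end{cor}

Points outside the support of $\phi$ are stable and uniquely ergodic, and so are the non-resonant tori of an integrable region. No regularity of $h$ is required. We do not prove the full analogue of the theorem of Gambaudo and Ghys: for $m\geq 2$ we do not know whether the hypothesis of Corollary \ref{cor:calabi} can be dropped, nor whether (\ref{eq:dyn}) holds at every fixed point. By Theorem \ref{main-thm}(ii), a proof of the latter would have to use more than the pair formed by the graph and the diagonal.

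Several earlier results are close to ours. Barcodes are $C^0$-continuous, by Le Roux, Seyfaddini and Viterbo \cite{LSV} on surfaces, and by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS2} together with Kislev and Shelukhin \cite{KS} on closed aspherical manifolds. This concerns the set of endpoints of bars. Theorem \ref{main-thm}(i) is a short refinement of this circle of ideas, which attaches each value to its intersection point. For a single closed Lagrangian with smooth image, the area class is rigid by Buhovsky and Opshtein \cite{BO} for tori and by Membrez and Opshtein \cite{MO} in general. Theorem \ref{main-thm}(ii) shows that this rigidity breaks down for the union of two Lagrangians. On surfaces much more is known: the Calabi homomorphism extends to homeomorphisms, and this leads to the topological invariance of the helicity of non-singular flows, see \cite{CGHMSS,ES}.

Our proof of Theorem \ref{main-thm}(ii) is elementary. We pull the two Lagrangians apart near $x$ and show that all smaller scales can be squeezed into any neighborhood of an arc joining them. Two ideas are taken from \cite{BO,BHS1}: correcting the action of an arc by small spirals, and obtaining a homeomorphism by controlling a sequence of maps together with their inverses.

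\section{Action and Spectral invariants}\label{sec:spectral}

\subsection{Action.}
We define Hamiltonian vector fields by $\omega_0(X_H,\cdot)=dH$. If $\phi$ is the time-one map of the isotopy $\phi^s$ generated by $H_s$, then
\begin{equation}\label{eq:action}
a_\phi(z)=\int_{\{s\mapsto\phi^s(z)\}}\lambda+\int_0^1H_s(\phi^s(z))\,ds .
\end{equation}
Directly from the definitions we have
\begin{equation}\label{eq:cocycle}
a_{\psi\phi}=a_\psi\circ\phi+a_\phi,\qquad F_{\phi(L)}\circ\phi=F_L+a_\phi|_L .
\end{equation}
So the action of an intersection point does not change when the same Hamiltonian diffeomorphism is applied to both Lagrangians. Nor does it change when we add $du$ to $\lambda$ and $u$ to both primitives. By Sard's theorem, spectra are compact sets of measure zero.

We identify $(\R^{2m}\times\R^{2m},-\omega_0\oplus\omega_0)$ linearly with $T^*\R^{2m}$, in such a way that the diagonal becomes the zero section. The graph of $\phi$ then belongs to $\Lag$, and the intersection point given by a fixed point $z$ has action $a_\phi(z)$. We write $\Spec(\phi)$ for the spectrum of this pair.

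\subsection{Spectral invariants.}
We list the results from the literature that we need. The first is due to Viterbo \cite{Vit}.

\begin{itemize}
\item[(S1)] Every compactly supported Hamiltonian diffeomorphism $\phi$ of $\R^{2m}$ has invariants $c_-(\phi)\leq0\leq c_+(\phi)$ in $\Spec(\phi)$. The difference $\gamma:=c_+-c_-$ is a conjugation invariant norm, and $|c_\pm(\phi\psi)-c_\pm(\phi)|\leq\gamma(\psi)$. If the maps $\phi_k$ are generated in a fixed ball and converge uniformly to the identity, then $\gamma(\phi_k)\to0$.
\end{itemize}

In each argument below, all Lagrangians come from the zero section by Hamiltonians supported in one fixed ball. We may therefore regard them as closed exact Lagrangians in $T^*\mathbb{T}^n$, for a fixed large flat torus. The filtered Floer homology of a pair over $\Z_2$ has a barcode, whose finite endpoints lie in the spectrum. It is also the homology of the sublevel sets of a generating function \cite{Vit,MiOh}. Hence, if $x$ is the only intersection point with action in a given window, the homology in this window is the local homology of $x$, up to a shift in degree (compare \cite{GiGu}). Let $\ell_-$ and $\ell_+$ be the first and the last starting point of an infinite bar.

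\begin{itemize}
\item[(S2)] \cite{Vit} The function $\gamma(L,L'):=\ell_+(L,L')-\ell_-(L,L')$ is a metric, invariant under Hamiltonian diffeomorphisms. Our Lagrangians and their primitives agree over an open subset of $\mathbb{T}^n$, so $\ell_-\leq0\leq\ell_+$. By the triangle inequality, $\ell_+$ is then $1$-Lipschitz in each variable.
\item[(S3)] \cite{KS} After a suitable shift, the barcodes of $(L_0,L_1)$ and $(L_0,L_1')$ have bottleneck distance at most $\gamma(L_1,L_1')$. The same holds in the first variable.
\item[(S4)] \cite{She} There is a constant $C_0$ such that, for every $\varepsilon>0$, a Lagrangian as above that is contained in $\{|p|\leq\varepsilon\}$ has $\gamma$-distance at most $C_0\varepsilon$ from the zero section.
\end{itemize}

\begin{lem}\label{lem:persist}
Let $x$ be an essential point of $L_0\cap L_1$ with action $A$, and assume that no other intersection point has action in $I:=[A-\delta,A+\delta]$. If
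\[
\gamma(L_0,L_0')+\gamma(L_1,L_1')<\delta/10,
\]
then $\Spec(L_0',L_1')$ meets $I$.
\end{lem}

\begin{proof}
The number $A$ is an endpoint of a bar of $(L_0,L_1)$, and this bar is longer than $\delta$. Comparing the values of $\ell_+$ by means of (S2), we see that the shift in (S3) is at most $2\gamma(L_1,L_1')$. Changing one Lagrangian at a time, we find that the unshifted barcodes of $(L_0,L_1)$ and $(L_0',L_1')$ have distance less than $3\delta/10$. So our bar is matched with a bar that has an endpoint in $I$.
\end{proof}

\section{Chords \& Resolutions.}\label{sec:chords}

In this section $n\geq2$ and we work in a Darboux ball around a removable intersection point of $L_0=\{p=0\}$ and $L=\Gamma(f)$. Here $\Gamma(g)$ denotes the graph of $dg$, and $\lambda=p\,dq$ is taken in these coordinates. By a \textit{ball} we mean a small open ball centered at the origin. A function is \textit{regular} if it has no critical points. A diffeomorphism is \textit{admissible in} an open set $W$ if it is generated by a Hamiltonian that has compact support in $W$ and vanishes on $L_0$. Such a map preserves $L_0$.

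\begin{rem}\label{rem:move}
Let $g_s$, $s\in[0,1]$, be a smooth path of regular functions, with $\partial_sg_s$ supported in a compact set $K$. Assume that the parts of the graphs $\Gamma(g_s)$ over $K$ lie in $W$. Multiply $-\partial_sg_s(q)$ by a cut-off function that is supported in $W\setminus L_0$ and equals one near these parts. We obtain an isotopy that is admissible in $W$, carries $\Gamma(g_0)$ to $\Gamma(g_s)$, and is the identity over the complement of $K$.
\end{rem}

\subsection{Chords.}
Let $\Lambda$ be an exact Lagrangian that does not meet $L_0$ in $W$. A \textit{chord} is an embedded arc from $L_0$ to $\Lambda$, which meets $L_0\cup\Lambda$ only at its endpoints and is not tangent to the Lagrangians there. Two chords are \textit{isotopic in} $W$ if they are joined by a smooth family of chords contained in $W$. If $\Lambda=\Gamma(g)$, the segment from $(q,0)$ to $(q,dg(q))$ is the \textit{vertical chord} over $q$.

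\begin{lem}\label{lem:chord}
Let $Y_0$ and $Y_1$ be chords that are isotopic in $W$, and let $V\subset W$ be an open neighborhood of $Y_1$. Then there is a map $\alpha$, admissible in $W$ and preserving $\Lambda$, such that $\alpha(Y_0)$ lies in $V$ and is isotopic to $Y_1$ in $V$.
\end{lem}

\begin{proof}
Let $Y_s:[0,1]\to W$ be an isotopy of chords, which we take to be stationary for $s\leq1/2$. Let $F$ be a primitive of $\lambda$ on $\Lambda$ and set
\[
b(s):=\int_{Y_s}\lambda-F(Y_s(1)),\qquad\text{so that}\qquad b'(s)=\int_0^1\omega_0(\partial_sY_s,\partial_\tau Y_s)\,d\tau .
\]

We first make $b$ constant. Around $Y_s(1/2)$ choose small Darboux charts, depending smoothly on $s$, with coordinates $(u,v,z)\in\R^2\times\R^{2n-2}$ in which $Y_s$ is the $v$-axis. We take them inside $W\setminus(L_0\cup\Lambda)$, and inside $V$ for $s=1$. Fix $M>2\max|b-b(0)|$. Let $\beta_\pm:\R\to\R^{2n-2}$ be two curves with small disjoint supports that enclose the symplectic areas $\pm M$. They can be as $C^0$-small as we like, since they may run many times around a tiny circle. Let $\rho:[0,1]\to[0,1]$ be smooth, with $\rho(0)=0$ and $\rho(s)=1$ for $s\geq1/2$. Replace the $v$-axis by the curve
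\[
v\mapsto\Big(0,\,v,\,\rho(s)\sqrt{1-\tfrac{b(s)-b(0)}{M}}\;\beta_+(v)+\rho(s)\beta_-(v)\Big).
\]
This changes $b(s)$ by $-\rho(s)^2(b(s)-b(0))=b(0)-b(s)$. The new family of chords starts at $Y_0$, and it ends at a chord that is isotopic to $Y_1$ in $V$, as one sees by scaling $\beta_\pm$ down to zero. So we may assume that $b$ is constant.

Now prescribe the $1$-jet of a function $H_s$ along $Y_s$ by
\[
H_s(Y_s(\tau))=\int_0^\tau\omega_0(\partial_sY_s,\partial_\tau Y_s),\qquad dH_s(Y_s(\tau))=\omega_0(\partial_sY_s(\tau),\cdot).
\]
The two conditions are compatible. At both endpoints the value is zero, because $b'=0$, and the differential vanishes on the tangent space of the Lagrangian. Near an endpoint, take coordinates in which the Lagrangian is a coordinate subspace and the arc is half of another coordinate axis. The extension of the jet that is affine in the coordinates transverse to the arc vanishes on the Lagrangian. By a partition of unity on $[0,1]\times W$ we get a smooth Hamiltonian with the prescribed jets, compactly supported in $W$ and vanishing on $L_0\cup\Lambda$. Its flow preserves both Lagrangians and carries $Y_0$ to $Y_s$.
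\end{proof}

\subsection{Resolutions.}
A \textit{box} is a compact subset of the base $\R^n$ with coordinates $(t,y)$ that identify it with $[-a,a]\times\D^{n-1}$, where $\D^{n-1}$ is the closed unit disk. A \textit{sub-box} is a set of the form $\{|t|\leq a',\,|y|\leq r\}$.

\begin{lem}\label{lem:box}
For every ball $U$ there are a box $B$, sub-boxes with $0\in\inter B''$, $B''\subset\inter B'$ and $B'\subset\inter B$, and a function $w$ on $B$ such that:
\begin{enumerate}[(i)]
\item $f-t$, as a function on $B$, has compact support in $\inter B''$;
\item $w=t$ near $\partial B$, $w=0$ near $B'$ and $\partial_tw\geq0$;
\item the parts of $\Gamma(f)$ and $\Gamma(w)$ over $B$ lie in $U$.
\end{enumerate}
In case (A), $\partial_t$ is moreover a positive multiple of $\partial_{q_1}$.
\end{lem}

\begin{proof}
Call a box a \textit{block} if it contains the origin in its interior and $f=t$ near its boundary. We claim that every neighborhood of the origin contains a block.

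In case (A), write $q=(q_1,q')$ and choose $\rho_1\gg\rho_2,a>0$ small. Then the set $\{|q_1|\leq\rho_1,\,|q'|\leq\rho_2,\,|f|\leq a\}$ is a block with coordinates $y=q'/\rho_2$ and $t=f+\varepsilon q_1\chi_0$. Here $\chi_0$ is a bump function supported in its interior and equal to one near the origin, and $\varepsilon>0$ is so small that $\partial t/\partial q_1>0$.

In case (B), let $D$ be a small closed disk around the origin whose boundary is transverse to $\{f=0\}$. For small $a$, the component $P$ of $D\cap\{|f|\leq a\}$ that contains the origin is a surface with corners. Its boundary consists of pieces of the levels $\pm a$ and of arcs of $\partial D$ joining these levels. There is no closed level curve in $D$, since it would enclose a local extremum, whereas the only critical point has index zero. So every boundary component of $P$ meets $\partial D$, and $P$ is a disk. If it has $k$ sides on the level $-a$, then the index of $\nabla f$ at the origin is $1-k$ by the Poincar\'e--Hopf theorem. Hence $k=1$ and $P$ is a quadrilateral. Complete $f$ to coordinates $(f,y)$ near $\partial P$ and extend them to a diffeomorphism onto a rectangle. This proves the claim.

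Let $B$ be a block so small that $(q,p)\in U$ whenever $q\in B$ and $|p|\leq3\max_B|df|$. Fix $r<r'<1$ such that $f=t$ near $\{|y|\geq r\}$. Fix a function $\chi(y)$ with values in $[0,1]$, equal to one near $\{|y|\leq r'\}$ and to zero near $\{|y|=1\}$. Given a small $\delta>0$, choose a second block $B_1\subset\inter B\cap\{|y|<r\}$ on which $|f|<\delta$. Let $\tilde t$ be equal to the first coordinate of $B_1$ on $B_1$, and to $f$ elsewhere. This function is regular. Choose a vector field $X$ with $d\tilde t(X)=1$ that equals $\partial_t$ on $\{|y|\geq r\}$ and near $\partial B$; in case (A) take it parallel to $\partial_{q_1}$. Flowing along $X$ from the bottom of $B$ gives new box coordinates on $B$, the first of which is $\tilde t$. They agree with the old ones on $\{|y|\geq r\}$, and we call them $(t,y)$ again.

Set $B'':=\{|t|\leq\delta,|y|\leq r\}$ and $B':=\{|t|\leq2\delta,|y|\leq r'\}$. Then $B_1\subset\inter B''$, which gives (i). Define
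\[
w:=t-\chi(y)\big(t-l(t)\big),
\]
where $l=0$ on $[-3\delta,3\delta]$, $l(t)=t$ for $|t|\geq7\delta$, and $0\leq l'\leq2$. Then (ii) holds. Outside $B''$ we have $dt=df$, and hence $|dw|\leq2|df|+O(\delta)$ on $B$. This gives (iii) for small $\delta$.
\end{proof}

Fix the data of this lemma. For $\kappa\in(0,1]$ we define two functions on $B$,
\[
f_\kappa:=(1-\kappa)w+\kappa f,\qquad r_\kappa:=(1-\kappa)w+\kappa t,
\]
and we extend both by $f$. Since $\partial_tr_\kappa>0$, the function $r_\kappa$ is regular. The function $f_\kappa$ equals $r_\kappa$ outside $B''$ and $\kappa f$ on $B'$, so the origin is its only critical point. By convexity, $\Gamma(f_\kappa)$ lies in $U$ over $B$.

Let $(p_t,p_y)$ be the momenta dual to $(t,y)$, and put $\|p\|:=\max(|p_t|,|p_y|)$. Fix a function $w'$ on $B'$ with $w'=t$ near $\partial B'$, $w'=0$ near $B''$ and $\partial_tw'\geq0$. Set
\[
C:=2+\max_{B'}\|df\|+\max_{B'}\|dw'\|,\qquad R_\kappa:=\{(q,p)\mid q\in B',\ \|p\|\leq C\kappa\}.
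\]
Choose $\kappa_0>0$ so small that $R_{\kappa_0}\subset U$ and that $\Gamma(r_\kappa)$ lies in $U$ over $B$ for all $\kappa\leq\kappa_0$.

\begin{defn}
Let $\Lambda$ be obtained from $L$ by replacing $\Gamma(f)$ with $\Gamma(r_{\kappa_0})$ over $B$, and let
\[
Z:=\{t=0,\ y=0,\ p_y=0,\ 0\leq p_t\leq\kappa_0\}
\]
be its vertical chord over the center of $B$. We call $(\Lambda,Z)$ a \textit{resolution} of $L$ in $U$.
\end{defn}

Thus $\Lambda$ agrees with $L$ outside a compact subset of $U$ and does not meet $L_0$ in $U$. The next statement is the key step. It says that all finer resolutions can be squeezed into any neighborhood of $Z$.

\begin{prop}\label{prop:squeeze}
Let $(\Lambda,Z)$ be a resolution of $L$ in $U$ and let $N$ be an open neighborhood of $Z$. For every sufficiently small ball $U_+$ and every resolution $(\Lambda_+,Z_+)$ of $L$ in $U_+$ there is a map $\zeta$, admissible in $U$, such that
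\[
\zeta(\Lambda)=\Lambda_+,\qquad U_+\subset\zeta(N),
\]
and $\zeta(Z)$ is isotopic to $Z_+$ in $\zeta(N)$.
\end{prop}

\begin{proof}
\textit{Step 1.} We claim that for small $\kappa$ there is a map $\zeta_0$, admissible in $U$, which carries $\Lambda$ to $\Gamma(r_\kappa)$ and $Z$ to the vertical chord over the center of $B$, and which satisfies $R_\kappa\subset\zeta_0(N)$. We construct its inverse as a composition of three maps.

For $s\in[\kappa,\kappa_0]$ let $e_s$ be the diffeomorphism of $B$ that preserves $y$ and satisfies $r_s\circ e_s=r_\kappa$. It is the identity near $\partial B$, and $e_s(t,y)=(\kappa t/s,y)$ on $B'$. Its cotangent lift carries $\Gamma(r_\kappa)$ to $\Gamma(r_s)$, and $R_\kappa$ into $R_{\kappa_0}$. The first map is the lift of $e_{\kappa_0}$.

Next take an isotopy of the base that preserves $t$, is supported in the interior of $\{w=0\}$, and contracts $y$ linearly on $B'$, with final factor $\sqrt{\kappa/\kappa_0}$. Its lift preserves $\Lambda$ and $Z$, and gives the second map. During this isotopy the image of $R_\kappa$ stays in $R_{\kappa_0}$, and at the end it lies in
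\[
\big\{|t|\leq a\kappa/\kappa_0,\ \ |y|\leq\sqrt{\kappa/\kappa_0},\ \ |p_t|\leq C\kappa_0,\ \ |p_y|\leq C\sqrt{\kappa\kappa_0}\big\}.
\]
As $\kappa\to0$ this set shrinks to the segment $Z^*:=\{t=0,\,y=p_y=0,\,|p_t|\leq C\kappa_0\}$, which contains $Z$. The Hamiltonians of both lifts vanish on $L_0$ and are supported over $B$. The graphs over $B$ and the images of $R_\kappa$ remain in a compact subset of $U$. Cutting off away from this subset makes both maps admissible in $U$.

The third map pushes the two ends of $Z^*$ along the $p_t$-axis into $N$. It is generated by a Hamiltonian $t\,b(p_t)$, cut off so that its support lies in $U\setminus(L_0\cup\Lambda\cup Z)$. It does not depend on $\kappa$, so for small $\kappa$ the composition carries $R_\kappa$ into $N$. This proves the claim, and we fix such a $\kappa$.

\smallskip
\textit{Step 2.} We restore the germ of $f$ at the origin. For $s\in[\kappa,1]$ put
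\[
\hat f_s:=f_s+(1-s)\,\chi\cdot(\nu\circ f).
\]
Here $\chi$ is a bump function with values in $[0,1]$, equal to one near the origin and with very small support in $\inter B''$. The function $\nu:\R\to\R$ is the identity near zero, satisfies $-\kappa/2\leq\nu'\leq1$, and $\sup|\nu|$ is very small depending on $\chi$ and $\kappa$. On $\supp\chi$ we have
\[
d\hat f_s=\big(s+(1-s)\chi\,\nu'(f)\big)\,df+(1-s)\,\nu(f)\,d\chi .
\]
The coefficient of $df$ lies in $[\kappa/2,1]$, and $df$ does not vanish on $\supp d\chi$. Hence the origin is the only critical point of $\hat f_s$, and in case (A) we still have $\partial\hat f_s/\partial q_1>0$ elsewhere. We can also ensure that $\|d\hat f_s\|\leq\kappa$ on $\supp\chi$, so that $\Gamma(\hat f_s)$ lies in $U$ over $B$. Finally $\hat f_1=f$, and all the functions $\hat f_s$ equal $f$ on an open neighborhood $D_+\subset\supp\chi$ of the origin.

Let $U_+$ be any ball contained in $\{q\in D_+,\ \|p\|\leq\kappa\}$, and let $\Lambda_+=\Gamma(f_+)$ be a resolution in $U_+$. The functions
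\[
g_s:=\hat f_s+f_+-f
\]
are regular, they equal $f_+$ on $D_+$, and $g_1=f_+$. By Remark \ref{rem:move} there is a map $\xi$, admissible in $U$ and equal to the identity on $U_+$, that carries $\Gamma(g_\kappa)$ to $\Lambda_+$.

\smallskip
\textit{Step 3.} We join $r_\kappa$ to $g_\kappa$ inside $R_\kappa$. These functions agree outside a compact subset of $\inter B''$. On $B'$, the regular functions $G_0:=r_\kappa/\kappa=t$ and $G_1:=g_\kappa/\kappa$ are connected by a path of regular functions $G_s$ that equal $t$ outside $B''$. In case (A) the segment will do, because both have positive derivative along $\partial_{q_1}$. In case (B), following the flow lines of a gradient-like vector field and reparametrizing the level curves near the top, we can write $G_1=t\circ e$ for a diffeomorphism $e$ with compact support in $\inter B''$. By Smale's theorem \cite{Sma} the group of these diffeomorphisms is connected, which gives the path.

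The functions $(1-u)w'+uG_s$ are regular for all $u\in(0,1]$. Starting from $G_0$, first decrease $u$ from one to a very small value, then let $s$ run from zero to one, and then increase $u$ to one. Along this path from $G_0$ to $G_1$ the differentials have norm less than $C$, because $\|dG_0\|=1$ and $\|dG_1\|\leq\max(1,\|df\|)$. Multiply the path by $\kappa$ and apply Remark \ref{rem:move}. We obtain an isotopy $\eta_s$, admissible in $\inter R_\kappa$, with $\eta_1(\Gamma(r_\kappa))=\Gamma(g_\kappa)$.

\smallskip
Set $\zeta:=\xi\eta_1\zeta_0$. Then $\zeta(\Lambda)=\Lambda_+$ and $\zeta(N)\supset\xi(R_\kappa)\supset U_+$. Let $Z_s$ be the vertical chord of $\eta_s(\Gamma(r_\kappa))$ over the center of $B$. The chords $\eta_1\eta_s^{-1}(Z_s)$ join $\eta_1\zeta_0(Z)$ to $Z_1$ in $R_\kappa$. Moving the base point in $B'$, we then join $Z_1$ to $Z_+$ through vertical chords of $\Gamma(g_\kappa)$, again in $R_\kappa$. Since $\xi$ fixes $Z_+$, the last assertion follows by applying $\xi$.
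\end{proof}

\section{Main results}

\subsection{Flexibility.}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
We use the notation of Section \ref{sec:chords}, with $L=L_1$ and $x=0$. Let $U$ be a ball in the given neighborhood and let $(\Lambda,Z)$ be a resolution of $L$ in $U$.

\smallskip
\textit{The new Lagrangian.} Write $z=(y,p_y)$ and $\Omega=dp_y\wedge dy$. Let $\beta:\R\to\R^{2n-2}$ be a $C^0$-small curve, with compact support in $(0,\kappa_0)$, such that $\int_\beta p_y\,dy=-c$. The maps
\[
\sigma_s(t,p_t,z):=\big(t-s\,\Omega(\beta'(p_t),z),\ p_t,\ z+s\beta(p_t)\big),\qquad s\in[0,1],
\]
are symplectic, and they are the identity near $\{p_t=0\}$ and $\{p_t=\kappa_0\}$. Restrict them to a thin neighborhood $N$ of $Z$, and extend them from there to a smooth, non-symplectic, isotopy with compact support in $U\setminus(L_0\cup\Lambda)$. Integrating along $Z$ we see that $\sigma_1^*\lambda-\lambda=dv$ on $N$, where $v=0$ on $L_0\cap N$ and $v=-c$ on $\Lambda\cap N$.

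Proposition \ref{prop:squeeze} gives a map $\zeta$ and a resolution $(\Lambda_1,Z_1)$ in a ball $U_1\subset\zeta(N)\cap U$, with $\zeta(\Lambda)=\Lambda_1$. The diffeomorphisms $\Sigma_s:=\zeta\sigma_s\zeta^{-1}$ are supported in $U$ and are the identity near $L_0\cup\Lambda_1$. The map $\Sigma:=\Sigma_1$ is symplectic on $U_1$, where
\[
\Sigma^*\lambda-\lambda=d\tilde v,\qquad \tilde v\circ\zeta:=v+a_\zeta\circ\sigma_1-a_\zeta .
\]
So $\tilde v=0$ on $L_0\cap U_1$ and $\tilde v=-c$ on $\Lambda_1\cap U_1$. Since $L$ agrees with $\Lambda_1$ outside a compact subset of $U_1$, the submanifold
\[
L':=\Sigma(L)
\]
is Lagrangian. It coincides with $L$ near the origin and outside $U$. A primitive of $\lambda$ on it is given by $F_{L'}\circ\Sigma=F_L+\tilde v+c$ on $L\cap U_1$ and by $F_{L'}=F_L$ elsewhere. In particular
\[
F_{L'}(0)=F_L(0)+c .
\]

Apply Proposition \ref{prop:squeeze} once more, now to $(\Lambda_1,Z_1)$. We get a resolution $(\Lambda_2,Z_2)$ of $L$ in a ball $U_2$ on which all the maps $\Sigma_s$ are the identity, and a map $\zeta_1$, admissible in $U_1$, with $\zeta_1(\Lambda_1)=\Lambda_2$. Then $(\Lambda_2',Z_2)$, where $\Lambda_2':=\Sigma(\Lambda_2)$, is a resolution of $L'$ in $U_2$. The map
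\[
k_0:=(\Sigma\zeta_1\Sigma^{-1})\,\zeta_1^{-1}
\]
is admissible in $U$, because $\Sigma$ is symplectic on $U_1$, and $k_0(\Lambda_2)=\Lambda_2'$. A resolution is Hamiltonian isotopic to the Lagrangian it resolves, so $L'\in\Lag$. Moreover the chords $\Sigma\zeta_1\Sigma_s^{-1}\zeta_1^{-1}(Z_2)$ show that $k_0(Z_2)$ is isotopic to $Z_2$ in $U$, as a chord of $\Lambda_2'$. It remains to find $h$ with $h(L)=L'$.

\smallskip
\textit{The inductive step.} Suppose we are given the following data: a resolution $(\Lambda,Z)$ of $L$ in a ball $V$; a resolution $(\Lambda',Z')$ of $L'$ in a ball contained in a ball $V'\subset U$; and a map $k$, admissible in $U$, such that
\begin{equation}\label{eq:state}
k(\Lambda)=\Lambda',\qquad k(V)\subset V',\qquad k(Z)\text{ is isotopic to }Z'\text{ in }V'.
\end{equation}
By Lemma \ref{lem:chord} there is a map $\alpha$, admissible in $V'$ and preserving $\Lambda'$, such that $\alpha(Z')$ lies in $k(V)$ and is isotopic there to $k(Z)$. Apply Proposition \ref{prop:squeeze} to $(\Lambda',Z')$ and to the neighborhood $\alpha^{-1}k(V)$ of $Z'$. It gives a map $\zeta$, admissible in $V'$, and a resolution $(\Lambda_+',Z_+')$ of $L'$ in a ball $V_+'$, whose radius we take to be less than half that of $V'$. The map $k_+:=\zeta\alpha^{-1}k$ satisfies
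\[
k_+^{-1}(\Lambda_+')=\Lambda,\qquad k_+^{-1}(V_+')\subset V,\qquad k_+^{-1}(Z_+')\text{ is isotopic to }Z\text{ in }V.
\]
This is (\ref{eq:state}) for $k_+^{-1}$, with the roles of $L$ and $L'$ exchanged. Also $k_+k^{-1}$ is supported in $V'$, so that $k_+(V)\subset V'$.

\smallskip
\textit{The limit.} Start from $k_0$, $V_1:=U_2$ and $V_1':=U$, and apply the inductive step alternately to the map and to its inverse. We obtain a sequence of maps admissible in $U$, and balls $V_j$ and $V_j'$ shrinking to the origin. Let $k_j$ be the map obtained at the step that creates $V_{j+1}'$. Then
\[
V_{j+1}'\subset k_j(V_j)\subset V_j' .
\]
Every later step composes on the right with a map supported in $V_j$, or on the left with a map supported in $V_{j+1}'$. Hence, for $i\geq j$, we have $k_i=k_j$ outside $V_j$ and $k_i(V_j)=k_j(V_j)$. It follows that $k_j$ and $k_j^{-1}$ both converge uniformly. The limit $h$ of $k_j$ is a Hamiltonian homeomorphism supported in $U$, which fixes the origin, is smooth elsewhere and preserves $L_0$.

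Finally, $k_j$ carries a resolution of $L$ in $V_j$ to a resolution of $L'$ in $V_{j+1}'\subset k_j(V_j)$. Therefore $h(L\setminus V_j)=L'\setminus k_j(V_j)$ for every $j$, and $h(L)=L'$.
\end{proof}

\begin{rem}
The construction is local, so it applies to a removable intersection in any symplectic manifold of dimension at least four. It changes by $\pm c$ the area of every Whitney disk with one corner at $x$ and the other outside $U$.
\end{rem}

\begin{rem}
Let $x$ be an isolated fixed point of index zero of a compactly supported area-preserving diffeomorphism of the disk. By the formula of \cite{Bec}, its action is preserved by every map $h\times h$ that comes from a topological conjugacy preserving area and orientation. By Corollary \ref{cor:four}, it is nevertheless not a $C^0$-invariant of the pair formed by the diagonal and the graph.
\end{rem}

\subsection{Rigidity.}
Theorem \ref{main-thm}(i) is the case $W=\R^{2n}$ of the next statement.

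\begin{prop}\label{prop:rigid}
Let $W\subset\R^{2n}$ be an open set containing $L_0,L_1\in\Lag$. Let $h_k$ be Hamiltonian diffeomorphisms, generated in a fixed ball and preserving $W$, that converge uniformly on $W$, together with their inverses, to a homeomorphism $h$ of $W$. Assume that $L_i':=h(L_i)$ belongs to $\Lag$ for $i=0,1$. Then $h$ preserves the action of every essential point of $L_0\cap L_1$.
\end{prop}

\begin{proof}
Choose a Hamiltonian diffeomorphism that carries $L_i'$ to the zero section. It carries $h_k(L_i)$ into $\{|p|\leq\varepsilon_k\}$, with $\varepsilon_k\to0$. By (S2) and (S4),
\begin{equation}\label{eq:gamma}
\gamma(h_k(L_i),L_i')\to0,\qquad i=0,1.
\end{equation}

Let $x$ be essential, let $A$ be its action and let $A'$ be the action of $h(x)$. Assume by contradiction that $A\neq A'$. Let $G$ be a function that equals one near $x$ and has compact support in $W$, disjoint from the other points of $L_0\cap L_1$. Denote its flow by $\theta^s$. Then $\theta_k^s:=h_k\theta^sh_k^{-1}$ is the flow of $G\circ h_k^{-1}$.

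This flow moves only the points of the invariant set $h_k(\supp dG)$. For large $k$ these sets lie in a fixed compact set that is disjoint from $L_0'\cap L_1'$. Within it, $L_0'$ and $L_1'$ are at positive distance from each other. The maps $h_k$ are equicontinuous on $\supp G$, so the displacement of $\theta_k^\varepsilon$ tends to zero with $\varepsilon$, uniformly in $k$. Thus, for small $\varepsilon>0$ and all large $k$,
\[
L_0'\cap\theta_k^\varepsilon(L_1')=L_0'\cap L_1' .
\]
By (\ref{eq:action}) and (\ref{eq:cocycle}), the action of $h(x)$ becomes $A'+\varepsilon$ and the other actions do not change. In the same way $L_0\cap\theta^\varepsilon(L_1)=L_0\cap L_1$, where $x$ is still essential and now has action $A+\varepsilon$.

Since spectra have measure zero, we can choose $\varepsilon$ so that $A+\varepsilon$ is outside the compact set
\[
\Spec(L_0,L_1)\cup\Spec(L_0',L_1')\cup\{A'+\varepsilon\}.
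\]
Let $I$ be a closed interval of positive length, centered at $A+\varepsilon$ and disjoint from this set. The pair
\[
\big(h_k(L_0),h_k\theta^\varepsilon(L_1)\big)=\big(h_k(L_0),\theta_k^\varepsilon h_k(L_1)\big)
\]
has exactly one intersection point with action in $I$, and this point is essential. By (\ref{eq:gamma}) and the invariance of $\gamma$, the distance from this pair to $(L_0',\theta_k^\varepsilon(L_1'))$ tends to zero. The spectrum of the latter pair misses $I$, and this contradicts Lemma \ref{lem:persist}.
\end{proof}

Stable sets need not be close to any periodic orbit, so they require another argument.

\begin{prop}\label{prop:stable}
In the situation of Theorem \ref{thm:dyn}, the identity (\ref{eq:dyn}) holds for the invariant probability measure $\mu$ of every stable uniquely ergodic set $K$.
\end{prop}

\begin{proof}
Put $A:=\int a_\phi\,d\mu$ and $A':=\int a_\psi\circ h\,d\mu$, and fix $\varepsilon>0$. By unique ergodicity, the Birkhoff averages of $a_\phi$ and $a_\psi\circ h$ of some length $j_0$ are $\varepsilon$-close to $A$ and $A'$ on a neighborhood of $K$. By stability and (\ref{eq:cocycle}), there is then an open neighborhood $V$ of $K$ such that
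\begin{equation}\label{eq:stable}
|a_{\phi^j}-jA|\leq j\varepsilon\ \text{ on }V,\qquad|a_{\psi^j}-jA'|\leq j\varepsilon\ \text{ on }h(V),
\end{equation}
for every positive multiple $j$ of $j_0$.

Let $O\subset h(V)$ be a closed ball and let $\theta^s$ be the flow of a Hamiltonian supported in $O$, with $\theta^1\neq\mathrm{id}$. By (S1) one of the two invariants $c_\pm$, which we call $c_*$, satisfies $b:=|c_*(\theta^1)|>0$. Let $h_k\to h$ be approximating Hamiltonian diffeomorphisms. Fix $k$ so large that $h_k^{-1}(O)\subset V$ and $\gamma(h_l^{-1}h_k)\leq b/10$ for all $l\geq k$. Consider
\[
g_j:=\psi^{-j}h_k\phi^jh_k^{-1}.
\]
With $e:=h_l^{-1}h_k$ we can write
\[
g_j=\big(\psi^{-j}h_l\phi^jh_l^{-1}\big)\ h_l\,(\phi^{-j}e\,\phi^j)\,e^{-1}h_l^{-1}.
\]
For fixed $j$ the first bracket converges uniformly to the identity as $l\to\infty$. Hence (S1) gives $\gamma(g_j)\leq b/5$, for every $j$.

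So the continuous function $s\mapsto c_*(\theta^sg_j)$ on $[0,1]$ is not constant, and it is bounded independently of $j$. As $\Spec(g_j)$ has measure zero, for some $s$ the value $c_*(\theta^sg_j)$ lies outside $\Spec(g_j)$. Let $z$ be a fixed point of $\theta^sg_j$ with this action. If $g_j(z)$ were outside $O$, then $z$ would be a fixed point of $g_j$ with the same action. Hence $g_j(z)$ and $z=\theta^s(g_j(z))$ both lie in $O$. Moreover
\[
a_{g_j}(z)=c_*(\theta^sg_j)-a_{\theta^s}(g_j(z))
\]
is bounded independently of $j$. Applying (\ref{eq:cocycle}) to $\psi^jg_j=h_k\phi^jh_k^{-1}$ we get
\[
\big|a_{\psi^j}(g_j(z))-a_{\phi^j}(h_k^{-1}(z))\big|\leq|a_{g_j}(z)|+2\max|a_{h_k}| .
\]
Since $k$ is fixed, the right-hand side is bounded. Dividing by $j$ and using (\ref{eq:stable}) we find $|A-A'|\leq2\varepsilon$. As $\varepsilon$ is arbitrary, $A=A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
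Let $h_k\to h$ be approximating diffeomorphisms. Let $E_0$ be a closed ball in which $\phi$, $\psi$ and all the $h_k$ are generated, and let $E\supset E_0$ be an open ball. The set
\[
W:=(E\times E)\cup\big((\R^{2m}\setminus E_0)\times(\R^{2m}\setminus E_0)\big)
\]
contains the diagonal and the graphs of all the maps $\phi^j$. Cutting off the Hamiltonian of $h_k\times h_k$ outside $E\times E$, we get a diffeomorphism that is generated in a fixed ball and agrees with $h_k\times h_k$ on $W$. The limit $h\times h$ preserves the diagonal and carries the graph of $\phi^j$ to the graph of $\psi^j$. By Proposition \ref{prop:rigid},
\[
a_{\psi^j}(h(x))=a_{\phi^j}(x)
\]
for every point $x$ of an essential $j$-periodic orbit. This is (\ref{eq:dyn}) for the measure carried by the orbit. Stable uniquely ergodic sets are covered by Proposition \ref{prop:stable}. The function $a_\psi\circ h-a_\phi$ is continuous and compactly supported, so (\ref{eq:dyn}) extends to all of $\mathcal{R}(\phi)$.

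Finally, by Katok's closing lemma \cite{Kat}, an ergodic measure without zero Lyapunov exponents is a weak limit of measures carried by hyperbolic periodic orbits. These orbits are transverse intersections, hence essential.
\end{proof}

To obtain Corollary \ref{cor:calabi}, decompose the volume on the invariant ball $E$ into ergodic components. By hypothesis almost all of them belong to $\mathcal{R}(\phi)$, so (\ref{eq:dyn}) and Birkhoff's theorem give $a_\psi^\infty\circ h=a_\phi^\infty$ almost everywhere. Since $h$ preserves the volume, integrating over $E$ gives $\mathcal{C}(\psi)=\mathcal{C}(\phi)$.

\end{document}
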